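\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\kb}[2]{| #1 \rangle\langle #2 |}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Algebraic localization implies Roe triviality:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
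In order to isolate the mechanism by which localization forces topological triviality in non-periodic systems, we give a short, self-contained proof of a theorem of V.~Rossi and G.~Panati: if a subspace of $L^2(\R^d)$ has an $s$-localized generalized Wannier basis with $s>\frac d2$, then its projection $P$ belongs to the Roe $C^*$-algebra of $\R^d$ and has zero class in $K_0$. We write down two partial isometries $V$ and $S$ in the Roe algebra such that $P=VV^*$ and $V^*V=S^*S-SS^*$. The only estimate is a geometric series, and no theorem on the $K$-theory of Roe algebras is used. An example shows that for $s=\frac d2$ the projection may lie outside the Roe algebra.
\end{abstract}

\section{Introduction}

A well-localized Wannier basis describes the occupied states of an insulator by orbitals attached to points of space, and topology can prevent such a description. For gapped periodic systems in dimensions two and three, this is the content of the Localization Dichotomy of Monaco, Panati, Pisante and Teufel \cite{MPPT}: a Wannier basis with finite second moment exists exactly when the Chern class of the Bloch bundle vanishes, and it can then be chosen with exponential decay.

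Without periodicity one works with generalized Wannier bases (GWBs) \cite{NN}, whose centers form an arbitrary uniformly discrete set. For $d=2$, Marcelli, Moscolari and Panati \cite{MMP} proved that fast enough algebraic decay of a GWB forces the Chern marker to vanish. Lu and Stubbs \cite{LS} lowered the required exponent to any $s>1$, in the notation of Definition \ref{GWB} below. For exponential localization on the two-dimensional lattice, an equivalence with Chern triviality is given by Bols \cite{Bols}.

Coarse geometry offers an invariant in every dimension, namely the class of the projection in the $K_0$-group of the Roe $C^*$-algebra \cite{EM}. Ludewig and Thiang \cite{LT} showed that this class vanishes in the presence of a rapidly decaying GWB. Rossi and Panati \cite{RP} then proved that on $\R^d$ any exponent $s>\frac d2$ suffices. Their proof has an analytic and a topological half. In the first, the GWB is intertwined with a compactly supported one, and the truncation error of the intertwiner is controlled by an integral kernel computation and a comparison of lattice sums with integrals. The second is quoted from \cite[Prop.~2.5]{LT}. It splits $\R^d$ into half-spaces and relies on two further theorems: the ideal localized near a half-space has the same $K$-theory as the Roe algebra of that half-space \cite[\S5, Lemma~1]{HRY}, and the latter $K$-theory vanishes \cite[Prop.~9.4]{Roe}.

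Kordyukov and Manuilov \cite{KM} found another route to the topological half, valid on much more general spaces. Using the invariance of $K$-theory under coarse equivalence and under change of the underlying Hilbert space, they pass to a discrete space partitioned into disjoint rays. They then shift a projection of growing rank along each ray.

In this paper we prove the full theorem of \cite{RP} by a direct construction in $L^2(\R^d)$. From each Wannier center we draw the ray pointing away from the origin, and we place orthonormal functions along it at unit steps. Let $S$ move every such function one step outward, and let $V$ send the first function on each ray to the corresponding Wannier function. Then
\begin{equation}\label{identity}
P_{\Hi}=VV^*,\qquad S^*S=V^*V+SS^*,
\end{equation}
and triviality of $P_{\Hi}$ follows at once. The shift $S$ is locally compact and has finite propagation by inspection. Cutting the Wannier functions into dyadic shells expresses $V$ as a geometrically convergent series of operators with the same two properties.

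The ingredients have precedents. The intertwiner $V$ is due to \cite[Prop.~3.4]{LT}, and \cite{RP} showed that the Cauchy--Schwarz inequality gives the exponent $\frac d2$. Dyadic splitting is a classical device, familiar from Bernstein's theorem on absolutely convergent Fourier series. The shift is an Eilenberg swindle, in the spirit of the tails to infinity of Block and Weinberger \cite{BW}, and its closest antecedent is \cite[Section~4]{KM}. The simplification comes from allowing the rays to overlap freely and obtaining orthogonality from the infinite dimension of $L^2$ of a ball. This removes the need for half-spaces, localized ideals, discretizations, partitions into rays and coarse invariance. The dyadic splitting, in turn, replaces the kernel computation and the lattice sums by a count of the centers in a ball.

\section{Preliminaries and main result}

\subsection{The Roe C*-algebra}

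Let $d\geq1$. We write $B_R(x)$ for the open ball of radius $R$ about $x\in\R^d$, and we set $\langle x\rangle=(1+\norm{x}^2)^{1/2}$. Functions in $C_c(\R^d)$ act on $L^2(\R^d)$ by multiplication.

\begin{dfn}
Let $\C[\R^d]$ be the $*$-algebra of bounded operators $T$ on $L^2(\R^d)$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item (\emph{local compactness}) $fT$ and $Tf$ are compact for every $f\in C_c(\R^d)$;
\item (\emph{finite propagation}) for some $R>0$, one has $fTg=0$ for all $f,g\in C_c(\R^d)$ with $\dist(\supp f,\supp g)>R$.
\end{enumerate}
Its norm closure is the \emph{Roe $C^*$-algebra} $C^*(\R^d)$; see \cite[\S6.3]{HR}.
\end{dfn}

\subsection{Generalized Wannier bases and Roe triviality}

A set $\D\subseteq\R^d$ is \emph{uniformly discrete} if, for some $r>0$, the balls $B_r(\ga)$, $\ga\in\D$, are pairwise disjoint.

\begin{dfn}\label{GWB}
Let $s>0$. An \emph{$s$-localized GWB} of a closed subspace $\Hi\subseteq L^2(\R^d)$ is an orthonormal basis $\{\psi_\ga\}_{\ga\in\D}$ of $\Hi$, indexed by a uniformly discrete set $\D$, such that for some $M>0$
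\begin{equation}\label{moment}
\int_{\R^d}\langle x-\ga\rangle^{2s}\,|\psi_\ga(x)|^2\,dx\leq M\qquad\text{for all }\ga\in\D.
\end{equation}
\end{dfn}

Every projection $Q$ in a $C^*$-algebra $\A$, unital or not, has a class $[Q]$ in the abelian group $K_0(\A)$. We need only two rules, both built into the definition of this group \cite[Chapters~3 and~4]{RLL}:
\begin{enumerate}[label=(K\arabic*)]
\item $[W^*W]=[WW^*]$ for every partial isometry $W\in\A$;
\item $[Q+Q']=[Q]+[Q']$ for projections $Q,Q'\in\A$ with $QQ'=0$.
\end{enumerate}
A projection $P\in C^*(\R^d)$ is called \emph{Roe trivial} if $[P]=0$ in $K_0(C^*(\R^d))$.

\subsection{Main result}

The statement to be proved is \cite[Thm.~2.8]{RP}.

\begin{thm}[Rossi--Panati]\label{main}
Let $d\geq1$ and $s>\frac d2$. Suppose that a closed subspace $\Hi\subseteq L^2(\R^d)$ has an $s$-localized GWB $\{\psi_\ga\}_{\ga\in\D}$. Then the projection $P_{\Hi}=\sum_{\ga\in\D}\kb{\psi_\ga}{\psi_\ga}$ belongs to $C^*(\R^d)$, and $[P_{\Hi}]=0$ in $K_0(C^*(\R^d))$.
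\end{thm}

\subsection{An example at the threshold}

The following example, which is not used in the proof, shows that Theorem \ref{main} fails for $s=\frac d2$ in every dimension.

For $m\in\Z^d$ let $e_m$ be the indicator function of $m+[0,1)^d$. For each integer $L\geq1$ choose a cube $\Lambda_L\subset\Z^d$ of $N_L=(3L)^d$ sites and a site $m_L\notin\Lambda_L$ adjacent to it, so that the sets $\Lambda_L\cup\{m_L\}$ are pairwise disjoint. Put $\D=\bigcup_L\Lambda_L$ and
\[
a_L=N_L^{-1/2}\sum_{\ga\in\Lambda_L}e_\ga,\qquad
\psi_\ga=e_\ga+N_L^{-1/2}\,(e_{m_L}-a_L)\quad\text{for }\ga\in\Lambda_L.
\]
Thus $\psi_\ga$ is the image of $e_\ga$ under the reflection which exchanges $a_L$ and $e_{m_L}$. Consequently the $\psi_\ga$ are orthonormal, and the projection onto their closed span is
\[
P=\sum_{\ga\in\D}\kb{e_\ga}{e_\ga}+\sum_{L\geq1}\Big(\kb{e_{m_L}}{e_{m_L}}-\kb{a_L}{a_L}\Big).
\]
The function $\psi_\ga-e_\ga$ has squared norm $2(3L)^{-d}$ and is supported within distance $O(L)$ of $\ga$. Hence \eqref{moment} holds with $s=\frac d2$.

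Now cut $\Lambda_L$ into three equal slabs, and let $u_L,v_L$ be the normalized sums of the $e_\ga$ over the two outer ones. Then $\langle u_L,Pv_L\rangle=-\frac13$. The supports of $u_L$ and $v_L$ are at distance $L$, so any $T$ of finite propagation satisfies $\langle u_L,Tv_L\rangle=0$ for large $L$. It follows that $\norm{P-T}\geq\frac13$, and $P\notin C^*(\R^d)$. The example leaves open what happens at $s=\frac d2$ when $P$ is assumed to lie in the Roe algebra.

\section{Proofs}

\subsection{Proof of the main Theorem}

Fix a GWB as in Theorem \ref{main}, with constants $r$ and $M$. The disjoint balls $B_r(\ga)$ with $\ga\in\D\cap B_R(x)$ all lie in $B_{R+r}(x)$. Comparing volumes gives
\begin{equation}\label{count}
\#\big(\D\cap B_R(x)\big)\leq(1+R/r)^d\qquad\text{for all }x\in\R^d,\ R>0.
\end{equation}
In particular $\D$ is countable. Call a family of points $\{x_i\}_{i\in I}$ \emph{locally finite} if each bounded set contains $x_i$ for only finitely many indices $i$. We use two elementary lemmas, whose proofs are in Section \ref{technical}.

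\begin{lemma}\label{choice}
For any countable family of balls $\{B_i\}_{i\in I}$, not necessarily disjoint or distinct, there is an orthonormal family $\{\phi_i\}_{i\in I}$ in $L^2(\R^d)$ with $\phi_i$ vanishing outside $B_i$.
\end{lemma}

\begin{lemma}\label{local}
Let $\{x_i\}_{i\in I}$ be locally finite, let $R>0$, and let $u_i,v_i\in L^2(\R^d)$ vanish outside $B_R(x_i)$. If $\sum_i\kb{u_i}{v_i}$ converges strongly to a bounded operator $T$, then $T\in\C[\R^d]$.
\end{lemma}

For each $\ga\in\D$ choose a unit vector $\omega_\ga\in\R^d$ with $\ga=\norm{\ga}\omega_\ga$, and set
\[
x_{\ga,n}=\ga+n\,\omega_\ga,\qquad n=0,1,2,\dots
\]
Since $\norm{x_{\ga,n}}=\norm{\ga}+n$, the family $\{x_{\ga,n}\}$ is locally finite by \eqref{count}. Lemma \ref{choice} provides an orthonormal family $\{\phi_{\ga,n}\}$ with $\phi_{\ga,n}$ vanishing outside $B_1(x_{\ga,n})$. Define
\[
V=\sum_{\ga\in\D}\kb{\psi_\ga}{\phi_{\ga,0}},\qquad
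S=\sum_{\ga\in\D}\sum_{n\geq0}\kb{\phi_{\ga,n+1}}{\phi_{\ga,n}}.
\]
By orthonormality, both series converge strongly and define partial isometries.

\begin{prop}\label{key}
The operators $V$ and $S$ belong to $C^*(\R^d)$.
\end{prop}

\begin{proof}
Both $\phi_{\ga,n}$ and $\phi_{\ga,n+1}$ vanish outside $B_2(x_{\ga,n})$, so $S\in\C[\R^d]$ by Lemma \ref{local}.

We turn to $V$. For $j\geq0$ let $\psi_\ga^j$ be the product of $\psi_\ga$ with the indicator function of the shell $\{x: 2^j\leq\langle x-\ga\rangle<2^{j+1}\}$. Then $\psi_\ga=\sum_{j\geq0}\psi_\ga^j$ in $L^2(\R^d)$, and \eqref{moment} gives $\|\psi_\ga^j\|^2\leq M2^{-2sj}$. The $j$-th shell of $\ga$ lies in $B_{2^{j+1}}(\ga)$. Hence, by \eqref{count}, at any given point at most $C2^{dj}$ of the functions $\psi_\ga^j$, $\ga\in\D$, are non-zero, where $C=(1+2/r)^d$. Applying the Cauchy--Schwarz inequality at each point and integrating, we get
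\begin{equation}\label{shell}
\Big\|\sum_{\ga}c_\ga\psi_\ga^j\Big\|^2
\leq C2^{dj}\sum_{\ga}|c_\ga|^2\,\|\psi_\ga^j\|^2
\leq CM\,2^{(d-2s)j}\sum_{\ga}|c_\ga|^2
\end{equation}
for all finitely supported coefficients $c_\ga\in\C$. By \eqref{shell} and Bessel's inequality for $\{\phi_{\ga,0}\}$, the series
\[
V_j=\sum_{\ga\in\D}\kb{\psi_\ga^j}{\phi_{\ga,0}}
\]
converges strongly, and $\norm{V_j}\leq\sqrt{CM}\;2^{-(s-d/2)j}$. Lemma \ref{local}, applied to the points $\ga\in\D$ with $R=2^{j+1}$, shows that $V_j\in\C[\R^d]$.

Since $s>\frac d2$, the series $\sum_jV_j$ converges in norm to an element of $C^*(\R^d)$. This element sends each $\phi_{\ga,0}$ to $\sum_j\psi_\ga^j=\psi_\ga$ and vanishes on the orthogonal complement of $\{\phi_{\ga,0}\}_{\ga\in\D}$. It is therefore equal to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $P_{\Hi}=VV^*$, which lies in $C^*(\R^d)$ by Proposition \ref{key}. The operators $S^*S$, $V^*V$ and $SS^*$ project onto the closed spans of the $\phi_{\ga,n}$ with $n\geq0$, $n=0$ and $n\geq1$, respectively. So $S^*S$ is the orthogonal sum of $V^*V$ and $SS^*$, as announced in \eqref{identity}. Using (K1), (K2) and (K1) in turn, we conclude that
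\[
[P_{\Hi}]=[V^*V]=[S^*S]-[SS^*]=0.\qedhere
\]
\end{proof}

\subsection{Proofs of technical results}\label{technical}

\begin{proof}[Proof of Lemma \ref{choice}]
Enumerate the balls as $B_1,B_2,\dots$ and proceed by induction. Orthogonality to $\phi_1,\dots,\phi_{k-1}$ imposes finitely many linear conditions on the infinite-dimensional space $L^2(B_k)\subseteq L^2(\R^d)$. Let $\phi_k$ be any solution of norm one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $f,g\in C_c(\R^d)$. Only finitely many balls $B_R(x_i)$ meet $\supp f$, so $fT=\sum_i\kb{fu_i}{v_i}$ and $Tf=\sum_i\kb{u_i}{\bar fv_i}$ have finite rank. If $\dist(\supp f,\supp g)>2R$, no ball $B_R(x_i)$ meets both supports, so every term of $fTg=\sum_i\kb{fu_i}{\bar gv_i}$ is zero.
\end{proof}

\end{document}
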